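\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\Ahat}{\widehat{A}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tphi}{\widetilde{\varphi}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\meta}{\mathrm{meta}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{remark}
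\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{problem}[defn]{Problem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thm*}{Theorem}

\title{Metabelian level structures on elliptic curves\\ and the lifted commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}

Write $F$ for the free group on $x,y$, and put $c:=[x,y]$. The generating pairs
of a finite group $G$, taken up to simultaneous conjugation, form a set
$\Epi^\ext(F,G)$. Nielsen's isomorphism $\Out(F)\cong\GL_2(\ZZ)$
(\cite{MKS} \S3.5) makes $\SL_2(\ZZ)$ act on this set, and we write
$\Gamma_\varphi$ for the stabilizer of the class of
$\varphi:F\twoheadrightarrow G$.

Chen and Deligne \cite{CD} showed that for metabelian $G$ this action factors
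through a congruence quotient, and that this remains true when the Galois action
is included. Their proof rests on a structure theory for the automorphisms of the
free profinite metabelian group. We replace that theory by a direct answer to the
following question.

\begin{problem}\label{problem}
Let $\varphi:\Fhat\twoheadrightarrow G$ be a surjection onto a finite metabelian
group of exponent $e$, and let $\sigma\in\Aut(\Fhat)$ act trivially on the
quotient $(\ZZ/e)^2$. When is $\varphi\circ\sigma$ conjugate to $\varphi$?
\end{problem}

The answer comes from a short computation with polynomials in two variables, and
the main theorems of \cite{CD} follow from it quickly. It also shows that one
assertion in those theorems, that the level over $\QQ$ can be taken to be $e$,
needs to be corrected.

\subsection{Motivation}

If $E$ is a complex elliptic curve and $E^\circ$ is $E$ with its origin removed,
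then $F$ is the fundamental group of $E^\circ(\CC)$, and $c$ is a loop around the
puncture. Thus $\Epi^\ext(F,G)$ classifies the connected $G$-torsors on $E^\circ$.
These are the \emph{$G$-structures} of \cite{Chen18}, where their moduli stack
$\mM(G)$ is constructed as a finite \'etale cover of the stack $\mM(1)$ of elliptic
curves. The group $G=(\ZZ/n)^2$ gives the classical full level $n$ structures,
while nonabelian groups often give noncongruence modular curves. The theorems of
Chen and Deligne say that metabelian groups give only classical moduli problems,
even over $\QQ$. The survey \cite{Chen25} describes the wider context.

\subsection{Overview of main results}

\subsubsection{Geometric preliminaries}

Let $K\subset\Qbar\subset\CC$ be a field, with absolute Galois group $\Gamma_K$
and cyclotomic character $\chi$. Let $E$ be an elliptic curve over $K$. With $E$
as base point we have
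\[
\Pi_K:=\pi_1(\mM(1)_K)=\widehat{\SL_2(\ZZ)}\rtimes\Gamma_K .
\]
Identify $\pi_1(E^\circ_{\Qbar})$ with $\Fhat$. Let $\Mhat$ be its maximal
pro-metabelian quotient, and $\Ahat=\Zhat^2$ its abelianization. The universal
punctured curve gives a continuous representation $\rho:\Pi_K\to\Out(\Fhat)$, and
hence representations
\[
\rho^\meta:\Pi_K\to\Out(\Mhat),\qquad \rho^\ab:\Pi_K\to\GL_2(\Zhat).
\]
We use three standard facts. They are also the geometric input of \cite{CD}, and
none of them concerns metabelian groups.
\begin{itemize}
\item[(G1)] The cover $\mM(G)_K\to\mM(1)_K$ corresponds to the set
$\Epi^\ext(\Fhat,G)$, on which $\Pi_K$ acts through $\rho$ (\cite{Chen18} \S3).
The group $\Out(G)$ acts on the cover by composition on the target.
\item[(G2)] The restriction of $\rho$ to $\SL_2(\ZZ)$ is given by Nielsen's
isomorphism.
\item[(G3)] For $\tau\in\Gamma_K$ we have $\det\rho^\ab(\tau)=\chi(\tau)$, by the
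Weil pairing. Moreover $\rho(\tau)$ takes the conjugacy class of the inertia
generator $c$ to that of $c^{\chi(\tau)}$, by the branch cycle argument
(cf.\ \cite{Fried}).
\end{itemize}

The first main theorem of \cite{CD} says, in the terminology of that paper, that
metabelian groups are \emph{arithmetically congruence}.

\begin{thm*}[\ref{thm_infinite}]
For every $K$ and $E$, abelianization maps $\rho^\meta(\Pi_K)$ isomorphically
onto $\rho^\ab(\Pi_K)$.
\end{thm*}

The second describes $\mM(G)$. We prove it in the following form.

\begin{thm*}[\ref{thm_finite}]
Let $G$ be a finite $2$-generated metabelian group. Let $e$ and $e'$ be the
exponents of $G$ and $G'$, and put $n=ee'$.
\begin{itemize}
\item[(1)] The connected components of $\mM(G)_\QQ$ form a single orbit under
$\Out(G)$.
\item[(2)] For some $H\le\GL_2(\ZZ/n)$, every component is isomorphic over
$\mM(1)_\QQ$ to $\mM((\ZZ/n)^2)_\QQ/H$.
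\item[(3)] If $K$ contains the $n$-th roots of unity, every component of
$\mM(G)_K$ is a quotient of a component of $\mM((\ZZ/e)^2)_K$. In particular
$\Gamma_\varphi\supset\Gamma(e)$ for all $\varphi$.
\end{itemize}
\end{thm*}

In \cite{CD} Theorem 5.6.1, part (2) is asserted with $n=e$. We do not prove that
assertion in general, because it is false. Corollary \ref{cor_level} gives a
necessary and sufficient condition for it to hold for a given $G$, from which we
deduce:

\begin{thm*}[\ref{prop_squarefree}, \ref{prop_example}, \ref{cor_fails}]
Part (2) holds with $n=e$ for all $G$ of exponent $e$ if and only if $e$ is
squarefree. For each prime power $e=p^k$ with $k\ge2$, there is a $G$ of exponent
$e$ for which the least possible $n$ is $ee'=pe$.
\end{thm*}

The step of \cite{CD} responsible for the discrepancy is identified in Remark
\ref{rem_slip}.

\subsubsection{Group theory}

To $\varphi$ we attach a finite ring $S$, and a surjection
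$\tphi:\Mhat\to\tG$ onto an explicit group of triangular $3\times3$ matrices over
$S$. Problem \ref{problem} is then settled by looking at a single element of $\tG$.

\begin{thm*}[\ref{thm_key}]
If $\sigma$ is trivial on $(\ZZ/e)^2$, then $\varphi\circ\sigma$ is conjugate to
$\varphi$ if and only if $\tphi(\sigma(c))$ is conjugate to $\tphi(c)$.
\end{thm*}

Monodromy sends $c$ to a conjugate of a known power of $c$, and $\tphi(c)$ has
order dividing $ee'$. So the congruence property and the level are obtained
together, and the statement about $\Mhat$ follows by compactness.

The argument of \cite{CD} runs from $\Mhat$ down to $G$. It uses Remeslennikov's
profinite Magnus embedding, a decomposition of $\Zhat[\![\Ahat]\!]$ into power
series rings, the profinite Bachmuth determinant, an analysis of the open normal
subgroups of $\Mhat$, and a $p$-adic generation lemma for $\Gamma(e)$. None of
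these is needed here. (Accordingly, we do not recover the description of
$\Ker(\Out(\Mhat)\to\GL_2(\Zhat))$ which \cite{CD} obtains on the way.)\footnote{The
case $K=\Qbar$ of the first theorem can also be deduced from Ben-Ezra's earlier
study of $\Mhat$ \cite{BE}. The much shorter argument of Ben-Ezra and Lubotzky
(\cite{BEL} \S3) shows that the congruence kernel has abelian image in
$\Out(\Mhat)$, but not that this image is trivial.}

Several of our ingredients are borrowed. From \cite{CD} we take the notion of a
braid-like automorphism, the idea of recognizing inner automorphisms by their
effect on $c$, and the idea of proving (1) with automorphisms of $G$ which are
trivial on $G^\ab$. The division step at the end of the proof of Theorem
\ref{thm_key} is the polynomial version of a step in \cite{CD} Proposition 4.3.7,
whose discrete model is Bachmuth's paper \cite{Bach}. Our matrices are a variant
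of those of Magnus \cite{Magnus}. The class of $\tphi(c)$ is a lifting invariant
in the sense of Fried and Serre (cf.\ \cite{Serre}, \cite{BF}), and \cite{CD}
Remark 5.2.8 reports computations suggesting that lifted commutators separate the
$\SL_2(\ZZ)$-orbits. Finally, Lemma \ref{lemma_IA} is due to Caranti and Scoppola
\cite{CS}; compare also Endimioni \cite{End} Proposition 3.1. We include its short
proof.

\section{Notation and Conventions}

Commutators are $[g,h]:=ghg^{-1}h^{-1}$, and ${}^gh:=ghg^{-1}$. Thus
\begin{equation}\label{eq_comm}
[gh,k]={}^g[h,k]\,[g,k],\qquad [k,gh]=[k,g]\;{}^g[k,h].
\end{equation}
We keep the letters $x,y,c$ for their images in a quotient of $F$ or $\Fhat$.
Homomorphisms of profinite groups are continuous. For finite metabelian $G$ we
identify surjections onto $G$ from $F$, $\Fhat$ and $\Mhat$. The image of
$\sigma\in\Aut(\Mhat)$ in $\GL_2(\Zhat)$ is $\sigma^\ab$, and $\Gamma(n)$ is the
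kernel of $\SL_2(\ZZ)\to\SL_2(\ZZ/n)$.

We put
\[
P:=\ZZ[a,b],\qquad J:=(1-a,\,1-b)\subset P,\qquad [n]_t:=1+t+\dots+t^{n-1}.
\]
So $J$ is the ideal of polynomials $f$ with $f(1,1)=0$.

\section{Some finite metabelian calculus}

\subsection{Basic formulas}

Let $B$ be a finite metabelian group generated by $x,y$. Its derived subgroup $B'$
is a $P$-module, written exponentially, with $a$ and $b$ acting as conjugation by
$x$ and $y$. The conjugates of $c$ are the elements $c^{a^ib^j}$ with $i,j\ge0$.
They generate $B'$, so $B'=\{c^f:f\in P\}$.

\begin{lemma}\label{lemma_formulas}
For $f,r,s\in P$ and $n\ge1$, the following hold in $B$.
\begin{itemize}
\item[(a)] $c^fxc^{-f}=c^{(1-a)f}x$ and $c^fyc^{-f}=c^{(1-b)f}y$.
\item[(b)] $[c^rx,c^sy]=c^{1+(1-b)r-(1-a)s}$.
\item[(c)] $[x^n,y]=c^{[n]_a}$ and $[x,y^n]=c^{[n]_b}$.
\item[(d)] $(xy)^n=c^{-T_n}x^ny^n$, where $T_n:=\sum_{0\le j<i<n}a^ib^j$.
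\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b), move the powers of $c$ to the left. In (b) this gives
$c^{r+as-br-s}[x,y]$. Part (c) follows from \eqref{eq_comm} by induction. By (c) we
have $x^ny^n\cdot xy=c^{-a^n[n]_b}x^{n+1}y^{n+1}$, which gives (d) by induction.
\end{proof}

\begin{lemma}[cf.\ \cite{CS}]\label{lemma_IA}
For all $r,s\in P$, there is an endomorphism of $B$ taking $(x,y)$ to
$(c^rx,c^sy)$.
\end{lemma}

\begin{proof}
Put $d(g):=[g,y]^r[x,g]^s$. The group $B'$ is abelian and conjugation is
$P$-linear on it, so \eqref{eq_comm} gives $d(gh)=d(g)\,{}^gd(h)$. Hence
$g\mapsto d(g)g$ is a homomorphism, and $d(x)=c^r$, $d(y)=c^s$.
\end{proof}

\subsection{The ring $S$ and the group $\tG$}\label{ss_lift}

Fix a surjection $\varphi:\Mhat\to G$ onto a finite group. Let $e,e'$ be the
exponents of $G,G'$, and define
\[
I:=\{f\in P: c^f=1\text{ in }G\},\qquad S:=P/(IJ+[e]_aP).
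\]

\begin{lemma}\label{lemma_ring}
We have $[e]_a\in I$. Moreover:
\begin{itemize}
\item[(a)] In $S$ we have $[e]_a=[e]_b=0$, and hence $a^e=b^e=1$.
\item[(b)] In $S$ we have $ee'=0$, and hence $S$ is finite.
\item[(c)] An element of $J$ which vanishes in $S$ lies in $IJ$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $x^e=y^e=(xy)^e=1$ in $G$, Lemma \ref{lemma_formulas}(c),(d) shows that
$[e]_a$, $[e]_b$ and $T_e$ lie in $I$. Note that a polynomial $f$ acts on $I/IJ$
as the integer $f(1,1)$.

(a) The sum $(1-ab)T_e$ telescopes along the diagonals, giving
\[
(1-ab)T_e=a[e]_a-a^e[e]_b .
\]
In $I/IJ$ this reads $0=[e]_a-[e]_b$.

(b) Since $e'\in I$, we have $ee'\equiv[e]_ae'\pmod{IJ}$.

(c) Suppose $h+[e]_af\in J$ with $h\in IJ$. Evaluating at $(1,1)$ gives
$ef(1,1)=0$. So $f\in J$, and $[e]_af\in IJ$.
\end{proof}

Next we construct a group with a prescribed derived subgroup. Let $R$ be a finite
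commutative $P$-algebra in which $a,b$ are units, and for $t\in R$ put
\[
X:=\begin{bmatrix}a&1&0\\0&1&0\\0&0&1\end{bmatrix},\qquad
Y:=\begin{bmatrix}1&0&0\\0&1&b^{-1}\\0&0&b^{-1}\end{bmatrix},\qquad
U(t):=\begin{bmatrix}1&0&t\\0&1&0\\0&0&1\end{bmatrix}.
\]
Multiplying out, we find
\[
XY=U(1)YX,\qquad {}^XU(t)=U(at),\qquad {}^YU(t)=U(bt).
\]
Hence the finite group $\gG(R):=\langle X,Y\rangle$ is metabelian, and
$[X,Y]^f=U(f)$ for all $f\in P$. For $i,j\ge0$ we also have
\begin{equation}\label{eq_powers}
X^iY^{-j}=\begin{bmatrix}a^i&[i]_a&-[i]_a[j]_b\\0&1&-[j]_b\\0&0&b^j\end{bmatrix}.
\end{equation}

\begin{defn}
Let $\tG:=\gG(S)$, and let $\tphi:\Mhat\to\tG$ be the surjection taking $(x,y)$ to
$(X,Y)$. We call $\tphi(c)=U(1)$ the \emph{lifted commutator} of $\varphi$.
\end{defn}

By \eqref{eq_powers} and Lemma \ref{lemma_ring}(a), we have $X^e=Y^e=1$ in $\tG$.

\subsection{The lifted commutator detects conjugacy}

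\begin{thm}\label{thm_key}
Let $\sigma\in\Aut(\Mhat)$ satisfy $\sigma^\ab\equiv1\pmod e$. Then
$\varphi\circ\sigma$ is conjugate to $\varphi$ if and only if $\tphi(\sigma(c))$ is
conjugate to $\tphi(c)$ in $\tG$.
\end{thm}

\begin{proof}
Both $\varphi$ and $\tphi$ are surjective. So in proving either implication we may
compose $\sigma$ with an inner automorphism, and assume that the given conjugacy
is an equality.

Let $B$ be the image of $\Mhat$ in $G\times\tG$. Since $x^e=y^e=1$ in $B$, the
group $B^\ab$ is a quotient of $\Ahat/e\Ahat$. Hence the images of
$\sigma(x),\sigma(y)$ in $B$ are $c^rx,c^sy$ for some $r,s\in P$. By Lemma
\ref{lemma_formulas}(b),
\[
\tphi(\sigma(c))=U(1+\delta),\qquad\text{where }\ \delta:=(1-b)r-(1-a)s\in J .
\]

If $\varphi\circ\sigma=\varphi$, then $r,s\in I$. So $\delta\in IJ$, and
$\tphi(\sigma(c))=\tphi(c)$.

Conversely, if $\tphi(\sigma(c))=\tphi(c)$, then $\delta$ vanishes in $S$. By Lemma
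\ref{lemma_ring}(c) there are $r_0,s_0\in I$ with $\delta=(1-b)r_0-(1-a)s_0$, that
is,
\[
(1-b)(r-r_0)=(1-a)(s-s_0)\qquad\text{in }\ZZ[a,b].
\]
By unique factorization, $r-r_0=(1-a)f$ and $s-s_0=(1-b)f$ for some $f\in P$. As
$c^{r_0}=c^{s_0}=1$ in $G$, Lemma \ref{lemma_formulas}(a) shows that
$\varphi\circ\sigma$ is the conjugate of $\varphi$ by $c^f$.
\end{proof}

\section{Main Results}

\subsection{Braid-like automorphisms act through congruence quotients}

Following \cite{CD}, call $\sigma\in\Aut(\Mhat)$ \emph{braid-like} if $\sigma(c)$
is conjugate to $c^{\det\sigma^\ab}$. These automorphisms form a closed subgroup
containing the inner ones. Its image in $\Out(\Mhat)$ is denoted $\Out^b(\Mhat)$.

\begin{lemma}\label{lemma_monodromy}
We have $\rho^\meta(\Pi_K)\subset\Out^b(\Mhat)$ and
$\rho^\ab(\Pi_\QQ)=\GL_2(\Zhat)$.
\end{lemma}

\begin{proof}
The automorphisms $(x,y)\mapsto(xy,y)$ and $(x,y)\mapsto(x,yx)$ fix $c$, and their
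classes generate $\SL_2(\ZZ)$. So the first assertion holds on
$\widehat{\SL_2(\ZZ)}$ by (G2) and continuity, and on $\Gamma_K$ by (G3). The
second holds because $\SL_2(\ZZ)$ is dense in $\SL_2(\Zhat)$ and
$\chi(\Gamma_\QQ)=\Zhat^\times$.
\end{proof}

\begin{prop}\label{prop_fix}
In the notation of \S\ref{ss_lift}, let $\sigma$ be braid-like with
$\sigma^\ab\equiv1\pmod e$, and let $u:=\det\sigma^\ab$. Then $\sigma$ fixes the
class of $\varphi$ if and only if the image of $u$ in $S$ has the form $a^ib^j$.
This is always the case if $u\equiv1\pmod{ee'}$.
\end{prop}

\begin{proof}
The element $\tphi(\sigma(c))$ is conjugate to $U(1)^u=U(u)$, and the conjugates
of $U(1)$ are the $U(a^ib^j)$. Now apply Theorem \ref{thm_key} and Lemma
\ref{lemma_ring}(b).
\end{proof}

\subsection{Consequences at infinite level}

\begin{thm}\label{thm_infinite}
Abelianization gives an isomorphism $\Out^b(\Mhat)\to\GL_2(\Zhat)$. For every $K$
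and $E$ it maps $\rho^\meta(\Pi_K)$ isomorphically onto $\rho^\ab(\Pi_K)$, and
$\rho^\meta(\Pi_\QQ)=\Out^b(\Mhat)$.
\end{thm}

\begin{proof}
Let $\sigma$ be braid-like with $\sigma^\ab=1$. For an open normal subgroup $V$ of
$\Mhat$, consider the closed set
\[
C_V:=\{g\in\Mhat:\ \sigma(m)\equiv gmg^{-1}\bmod V\ \text{ for all }m\in\Mhat\}.
\]
It is nonempty, by Proposition \ref{prop_fix} applied to $\Mhat\to\Mhat/V$. Since
$C_{V\cap W}\subset C_V\cap C_W$, compactness provides an element lying in every
$C_V$, and so $\sigma$ is inner. Thus $\Out^b(\Mhat)\to\GL_2(\Zhat)$ is injective.
All the assertions now follow from Lemma \ref{lemma_monodromy}.
\end{proof}

\subsection{Consequences at finite level - the components of $\mM(G)$}

Let $\Pi_K(n)$ be the kernel of $\Pi_K\to\GL_2(\ZZ/n)$. It is the stabilizer of
each point in the fiber of $\mM((\ZZ/n)^2)_K$. By Lemma \ref{lemma_monodromy},
$\mM((\ZZ/n)^2)_\QQ$ is a connected Galois cover of $\mM(1)_\QQ$ with group
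$\Pi_\QQ/\Pi_\QQ(n)=\GL_2(\ZZ/n)$.

\begin{thm}\label{thm_finite}
Let $G$ be a finite $2$-generated metabelian group. Let $e$ and $e'$ be the
exponents of $G$ and $G'$, and put $n=ee'$.
\begin{itemize}
\item[(1)] The connected components of $\mM(G)_\QQ$ form a single orbit under
$\Out(G)$.
\item[(2)] For some $H\le\GL_2(\ZZ/n)$, every component is isomorphic over
$\mM(1)_\QQ$ to $\mM((\ZZ/n)^2)_\QQ/H$.
\item[(3)] If $K$ contains the $n$-th roots of unity, every component of
$\mM(G)_K$ is a quotient of a component of $\mM((\ZZ/e)^2)_K$. In particular
$\Gamma_\varphi\supset\Gamma(e)$ for all $\varphi$.
\end{itemize}
Thus, on an elliptic curve over any subfield of $\Qbar$, the $G$-structures
belonging to a given component of $\mM(G)_\QQ$ correspond bijectively to the
classical structures of level $H$.
\end{thm}

\begin{proof}
By (G1), the components of $\mM(G)_K$ are the $\Pi_K$-orbits on
$\Epi^\ext(\Mhat,G)$.

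(1) The group $\GL_2(\Zhat)$ is transitive on the surjections $\Zhat^2\to G^\ab$.
This can be checked one prime $p$ at a time. If the $p$-part of $G^\ab$ is cyclic,
it is transitivity on unimodular rows. Otherwise both surjections are isomorphisms
modulo $p$, so an endomorphism of $\ZZ_p^2$ carrying one to the other, which exists
by freeness, is invertible.

Now let $\varphi,\psi:\Mhat\to G$ be surjections. By Lemma \ref{lemma_monodromy}
we may move $\varphi$ within its $\Pi_\QQ$-orbit so that it agrees with $\psi$
modulo $G'$. Lemma \ref{lemma_IA} then gives an endomorphism $\alpha$ of $G$ with
$\psi=\alpha\circ\varphi$. It is surjective because $\psi$ is, and hence is an
automorphism.

(2) By Lemma \ref{lemma_monodromy} and Proposition \ref{prop_fix}, the stabilizer
in $\Pi_\QQ$ of the class of $\varphi$ contains $\Pi_\QQ(n)$. Let $H$ be its image
in $\GL_2(\ZZ/n)$. By Galois theory the component of $\varphi$ is
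$\mM((\ZZ/n)^2)_\QQ/H$, and by (1) the other components are isomorphic to it.

(3) Here $\det\rho^\ab\equiv1\pmod n$ on all of $\Pi_K$. So by Proposition
\ref{prop_fix}, the subgroup $\Pi_K(e)$ fixes every class. Taking $K=\Qbar$ gives
$\Gamma_\varphi\supset\Gamma(e)$.
\end{proof}

\subsection{When the level over $\QQ$ is the exponent}

The proofs of the two main theorems are now complete. It remains to explain why
$ee'$ cannot be replaced by $e$ in Theorem \ref{thm_finite}(2).

Say that $G$ \emph{admits level $n$} if the conclusion of \ref{thm_finite}(2) holds
for the integer $n$. By \ref{thm_finite}(1), this means that $\Pi_\QQ(n)$ fixes the
class of one given $\varphi$. The determinants of the elements of $\Pi_\QQ(n)$ are
exactly the $u\in\Zhat^\times$ with $u\equiv1\pmod n$. So Proposition
\ref{prop_fix} gives:

\begin{cor}\label{cor_level}
Let $n$ be a multiple of $e$. Then $G$ admits level $n$ if and only if every
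$u\in\Zhat^\times$ with $u\equiv1\pmod n$ has the form $a^ib^j$ in $S$. \qed
\end{cor}

\begin{prop}\label{prop_squarefree}
If $e$ is squarefree, then $e=0$ in $S$, and hence $G$ admits level $e$.
\end{prop}

\begin{proof}
The ring $S$ is a quotient of the group ring $\ZZ[D]$, where $D=\Ahat/e\Ahat$ is
written multiplicatively with basis $a,b$. For a subgroup $C\le D$, let $N_C$ be
the sum of its elements. If $p\mid e$ and $D_p\cong(\ZZ/p)^2$ is the $p$-part of
$D$, then
\[
p=\sum_LN_L-N_{D_p},
\]
where $L$ runs over the $p+1$ subgroups of order $p$. So $p$ lies in the ideal
generated by these $N_L$. Multiplying over $p\mid e$, we see that $e$ lies in the
ideal generated by the $N_C$ with $C$ cyclic of order $e$. It suffices to show that
each such $N_C$ vanishes in $S$.

Since $\SL_2(\ZZ)$ is transitive on the elements of order $e$ in $D$, there is a
basis $g,h$ of $F$ such that $g$ maps to a generator of $C$. In the image of $F$ in
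$G\times\tG$ we have $g^e=c^f$ for some $f\in P$, and $f\in I$ because $G$ has
exponent $e$. As $IJ$ vanishes in $S$, the element $g^e$ is central in $\tG$. By
Lemma \ref{lemma_formulas}(c) for the pair $g,h$, we get
$[g,h]^{N_C}=[g^e,h]=1$ in $\tG$. But $[g,h]$ generates the module $\tG'\cong S$,
so $N_C=0$ in $S$.
\end{proof}

\begin{prop}\label{prop_example}
Let $e=p^k$ with $p$ prime and $k\ge2$, and choose $\omega\in\FF_e\setminus\FF_p$.
Make $R:=\FF_e[z]/(z^{e-1})$ a $P$-algebra by $a\mapsto1+z$, $b\mapsto1+\omega z$.
Let $G:=\gG(R)$, and let $\varphi$ take $(x,y)$ to $(X,Y)$. Then $G$ has exponent
$e$, its derived subgroup has exponent $p$, and the stabilizer in $\Pi_\QQ$ of the
class of $\varphi$ is
\[
\{\tau\in\Pi_\QQ(e):\ \det\rho^\ab(\tau)\equiv1\!\!\pmod{pe}\}.
\]
In particular, the least level admitted by $G$ is $pe$.
\end{prop}

\begin{proof}
The group $G'$ is a nonzero additive subgroup of $R$, so $e'=p$. The ideal $I$ is
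the kernel of $P\to R$.

\emph{Step 1: $a^ib^j=1$ in $R$ if and only if $e$ divides $i$ and $j$.} Clearly
$a^e=b^e=1$. If $e$ does not divide both $i$ and $j$, write $(i,j)=q(i',j')$, where
$q$ is a power of $p$ and $i',j'$ are not both divisible by $p$. Then
$q\le e/p<e-1$, and the coefficient of $z^q$ in $a^ib^j$ is $i'+j'\omega^q\ne0$.

It follows that $g\mapsto g_{11}/g_{33}$ maps $G$ onto
$\langle a,b\rangle\cong\Ahat/e\Ahat$. So the exponent of $G$ is a multiple of $e$,
and the stabilizer lies in $\Pi_\QQ(e)$.

\emph{Step 2: $G$ has exponent $e$.} Any $g\in G$ has the form $U(f)X^iY^{-j}$ with
$i,j\ge0$. By \eqref{eq_powers},
\[
g-1=\begin{bmatrix}d_1&[i]_a&*\\0&0&-[j]_b\\0&0&d_2\end{bmatrix},
\qquad d_1\equiv iz,\quad d_2\equiv j\omega z\pmod{z^2}.
\]
In characteristic $p$ we have $g^e-1=(g-1)^e$. Monomials of degree $e-1$ in
$d_1,d_2$ vanish in $R$. So the only entry of $(g-1)^e$ which can be nonzero is the
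upper right one, and it equals
\[
-[i]_a[j]_b\sum_{l=0}^{e-2}d_1^{\,l}d_2^{\,e-2-l}
=-ij\,z^{e-2}\sum_{l=0}^{e-2}i^l(j\omega)^{e-2-l}.
\]
This vanishes if $p\mid ij$. Otherwise $i$ and $j\omega$ are distinct elements of
$\FF_e^\times$, and the last sum is $(i^{e-1}-(j\omega)^{e-1})/(i-j\omega)=0$.

\emph{Step 3: $S$ has characteristic $pe$.} Choose an $\FF_p$-linear map
$\ell:\FF_e\to\FF_p$ with $\ell(1)=1$. For $f\in P$ let $\kappa(f)$ be the
coefficient of $z^{e-1}$ in $f(1+z,1+\omega z)\in\FF_e[z]$, and define an additive
map
\[
\lambda:P\to\ZZ/pe,\qquad \lambda(f):=f(1,1)-e\,\ell(\kappa(f)).
\]
An element of $IJ$ vanishes at $(1,1)$ and maps to a multiple of $z^e$ in
$\FF_e[z]$, so $\lambda(IJ)=0$. The polynomial $[e]_a$ has value $e$ at $(1,1)$ and
maps to $z^{e-1}$, so $\lambda([e]_a)=0$. Since $[e]_aP\subset[e]_a\ZZ+IJ$, the map
$\lambda$ factors through $S$. As $\lambda(1)=1$, the characteristic of $S$ is a
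multiple of $pe$. It divides $pe$ by Lemma \ref{lemma_ring}(b).

\emph{Step 4: the stabilizer.} Let $u\equiv1\pmod e$, and suppose that $u=a^ib^j$
in $S$. Applying the map $S\to P/I\subset R$ gives $a^ib^j=1$ in $R$. By Step 1,
$e$ divides $i$ and $j$, so $u=1$ in $S$. By Step 3, $u\equiv1\pmod{pe}$.
Proposition \ref{prop_fix} now shows that the stabilizer is as stated. It contains
$\Pi_\QQ(n)$ exactly when $pe\mid n$.
\end{proof}

For $e=4$ this group has order $2^9$. The components of $\mM(G)_\QQ$ have degree
$192$ over $\mM(1)_\QQ$, whereas $\mM((\ZZ/4)^2)_\QQ$ has degree only $96$.

\begin{cor}\label{cor_fails}
If $e$ is not squarefree, there is a finite $2$-generated metabelian group $G$ of
exponent $e$ such that no component of $\mM(G)_\QQ$ is isomorphic, even as an
abstract stack over $\QQ$, to a quotient $\mM((\ZZ/e)^2)_\QQ/H$.
\end{cor}

\begin{proof}
Write $e=p^km$ with $k\ge2$ and $p\nmid m$. Let $G$ be the product of $\ZZ/m$ with
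the group of exponent $p^k$ from Proposition \ref{prop_example}. The two factors
have coprime orders, so $\varphi$ lifts to a surjection onto $G$. On the stabilizer
of this lift, the cyclotomic character $\det\rho^\ab$ is trivial modulo $p^{k+1}$.
Hence the field of constants of its component contains $\mu_{p^{k+1}}$, and by
Theorem \ref{thm_finite}(1) the same holds for every component. But the field of
constants of $\mM((\ZZ/e)^2)_\QQ/H$ lies in $\QQ(\mu_e)$, which does not contain
$\mu_{p^{k+1}}$.
\end{proof}

\begin{remark}\label{rem_slip}
The proof of \cite{CD} Lemma 5.6.3 treats the automorphism
$\gamma_u:(x,y)\mapsto(x,y^u)$ as braid-like. In a finite quotient, with $u$
represented by a positive integer, Lemma \ref{lemma_formulas}(c) shows that
$\gamma_u(c)$ is $c^{[u]_b}$. The exponent $[u]_b$ has augmentation $u$, which is
what \cite{CD} Lemma 4.4.4 establishes, but it need not have the form $ua^ib^j$.
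So although $\gamma_u$ fixes $\varphi$ whenever $u\equiv1\pmod e$, the braid-like
automorphism with the same abelianization need not do so. The proof in \cite{CD} of
the inclusion $\Gamma_\varphi\supset\Gamma(e)$ does not use this step.
\end{remark}

\end{document}
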